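# A normal form and derived recollement for sheaves on real hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constructible complexes on a complexified real hyperplane arrangement are known to be representations of an ∞-categorical localization of a finite poset. We compute all mapping spaces of this localization: they are finite disjoint unions of loop spaces of strata. This lifts Bapat's recollement theorem to the full derived category, over any commutative ring and for any nested pair of closed unions of strata. It also gives an explicit basis of Bapat's algebra and answers her questions about it. Finally, we determine exactly when, and up to which degree, perverse sheaves compute morphisms in the constructible derived category.

## 1. Introduction

### 1.1. Notation

Let $k$ be a nonzero commutative ring. Let $\mathcal H$ be a finite set of affine hyperplanes in a real vector space $V$ of dimension $n$, and let $\mathcal C$ be its poset of faces. We call $\mathcal H$ *central* if all its hyperplanes are linear. In that case there is a smallest face $o$.

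A *flat* is a nonempty intersection of hyperplanes, including $V$ itself. Write $\langle A\rangle$ for the flat spanned by a face $A$, and $L\vee L'$ for the smallest flat containing $L$ and $L'$. Put $\mathcal H_L=\{H\in\mathcal H:H\supseteq L\}$ and
$$\operatorname{ch}(N)=\{\text{faces of }\mathcal H\text{ spanning }N\},\qquad \operatorname{ch}(N/L)=\{\text{faces of }\mathcal H_L\text{ spanning }N\}.$$
The second set is empty unless $N\supseteq L$.

The strata of $X=V_{\mathbb C}$ are $X_N=N_{\mathbb C}\setminus\bigcup_{H\not\supseteq N}H_{\mathbb C}$. For a set $Y$ of flats, put $X_Y=\bigcup_{N\in Y}X_N$. We call $Y$ open or closed if $X_Y$ is.

Let $D(X_Y)$ be the derived ∞-category of complexes of sheaves of $k$-modules whose cohomology is locally constant on strata. No finiteness is imposed. Its perverse heart is $\operatorname{Perv}(X_Y)$. When $k$ is a field, a subscript $c$ restricts to objects whose stalks have finite-dimensional total cohomology.

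For central $\mathcal H$, *Bapat's algebra* $R$ is the $k$-algebra generated by elements $e_C$, for $C\in\mathcal C$, with $e_o=1$ and the following relations:

- (R1) $e_C^2=e_C$.
- (R2) $e_Ae_Be_C=e_Ae_C$ if some line segment meets $A,B,C$ in this order.
- (R3) $e_Ae_B=e_B=e_Be_A$ if $A\le B$.

In addition, $e_Ae_Be_A+1-e_A$ is inverted whenever $A$ and $B$ *oppose* each other, that is, are adjacent chambers of one flat. For $Z$ closed, let $I_Z$ be the ideal generated by the $e_C$ with $\langle C\rangle\notin Z$.

### 1.2. Previous results

Over a field, Kapranov and Schechtman described $\operatorname{Perv}_c(X)$ by double quiver representations [KS1], and later by matrix diagrams [KS2]. Weissman treated equivariant perverse sheaves for a finite Coxeter group $W$ [We]. He presents the relevant algebra using the faces of one chamber. We use it in the form of the skew group ring $R\rtimes W$; compare [KSSY].

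For $k=\mathbb C$, Bapat [Ba] identified $\operatorname{Perv}_c(X)$ with finite-dimensional $R$-modules. Her main theorem matches the abelian recollement at the open stratum with the recollement defined by $e=e_A$, for a chamber $A$. She also treated closed unions of strata and equivariant sheaves, and the journal version identifies the equivariant simple objects. She showed that three homomorphisms
$$k[\pi_1X_V]\to eRe,\qquad k[\mathrm{Br}_W]\to e(R\rtimes W)e,\qquad R/I_{\{L\subseteq N\}}\to R(\mathcal H^N)\tag{1}$$
induce equivalences on finite-dimensional modules. Here $\mathrm{Br}_W$ is the Artin group and $R(\mathcal H^N)$ is the algebra of the arrangement restricted to $N$. In [Ba, §6] she asks whether these maps are isomorphisms, and whether they induce equivalences on all modules.

The strongest general description I know is due to Dyckerhoff, Heine, Schneider and Tolmachov [DHST, Theorem 5.2]. It extends [KS2] to the derived category over any ring. Put
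$$Q=\mathcal C^{\rm op}\times\mathcal C,\qquad s(A,B)=\langle A\rangle\vee\langle B\rangle .$$
Thus there is an arrow $(A,B)\to(A',B')$ when $A'\le A$ and $B\le B'$. Call $s(x)$ the *support* of $x$, and let $\Sigma$ be the set of arrows whose ends have equal support. Their result identifies $D(X)$ with the functors $Q\to D(k)$ that invert $\Sigma$. These are the representations of the ∞-categorical localization
$$\mathcal K=Q[\Sigma^{-1}].$$
This defines $\mathcal K$ by a universal property. Our contribution is to compute it.

### 1.3. New results

**Theorem A (normal form).** *For $x,y\in Q$ there is a homotopy equivalence*
$$\operatorname{Map}_{\mathcal K}(x,y)\simeq\coprod_{N}\ \operatorname{ch}(N/s(y))\times\Omega X_N\times\operatorname{ch}(N/s(x)).$$
*Say that morphisms in the summand indexed by $N$ have type $N$. The type of a composite is the join of the types of its factors.*

We model $\mathcal K$ by the Dwyer–Kan simplicial category [DK]. Write $\operatorname{Map}^N$ for the summand of type $N$.

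Let $Z'\subseteq Z$ be closed and let $Y=Z\setminus Z'$. Define a dg category $\mathcal A_Y$ with objects $Q_Y=s^{-1}(Y)$ and morphism complexes
$$\mathcal A_Y(x,y)=\bigoplus_{N\in Y}C_*(\operatorname{Map}^N(x,y);k).$$
Composites whose type leaves $Y$ are set to zero.

For central $\mathcal H$, put $\mathbf o=(o,o)$ and $M=\operatorname{Map}_{\mathcal K}(\mathbf o,\mathbf o)$. This is a simplicial monoid, and
$$M\simeq\coprod_N\operatorname{ch}(N)\times\Omega X_N\times\operatorname{ch}(N).$$
Let $\mathcal R=C_*(M;k)$, and let $\mathcal R_Z$ be its quotient by the chains of type outside $Z$.

**Theorem B (derived recollement).**

1. *There is a t-exact equivalence between the recollements*
$$D(X_{Z'})\to D(X_Z)\to D(X_Y)\qquad\text{and}\qquad D(\mathcal A_{Z'})\to D(\mathcal A_Z)\to D(\mathcal A_Y).$$
*The functors on the right are inflation and restriction. The t-structures are the perverse one and the standard one.*
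2. *If $\mathcal H$ is central, then $D(X_Z)\simeq D(\mathcal R_Z)$ and $H_0(\mathcal R_Z)\cong R/I_Z$. In particular, $D(X)\simeq D(\mathcal R)$ and $R\cong k[\pi_0M]$.*
3. *For a finite group $G$ of symmetries of $\mathcal H$, the same holds for equivariant derived categories, with each algebra or dg category replaced by its skew product with $G$.*

Bapat's recollement is recovered by taking $X_Z=X$ and $Y=\{V\}$, and passing to finite-dimensional objects of the hearts.

Let $\Pi_N$ be the fundamental groupoid of $X_N$ with one base point in each face of $\operatorname{ch}(N)$. Let $\iota$ be the multiplicative map from $\Pi_N$ to $R$ that sends the Salvetti generator $C\to C'$ to $e_{C'}e_C$. It is constructed in §6.

**Theorem C (basis).** *Let $\mathcal H$ be central.*

1. *The elements $\iota(g)$, where $N$ runs over the flats and $g$ over the morphisms of $\Pi_N$, form a $k$-basis of $R$. Those with $N\notin Z$ form a basis of $I_Z$.*
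2. *Let $Z$ be closed and $G$-stable. Let $N$ be maximal in $Z$, with stabilizer $G_N$, and let $C\in\operatorname{ch}(N)$. Then*
$$e_C\bigl((R/I_Z)\rtimes G\bigr)e_C\cong k\bigl[\pi_1^{\rm orb}(X_N/G_N)\bigr].$$
*Restriction of equivariant perverse sheaves from $X_Z$ to $X_{G\cdot N}$ corresponds to $E\mapsto e_CE$.*
3. *All three maps in (1) are isomorphisms, over every $k$.*

Call a t-structure with heart $\mathcal P$ *$m$-faithful* if
$$\operatorname{Ext}^i_{\mathcal P}(E,E')\to\operatorname{Hom}(E,E'[i])$$
is bijective for all $E,E'\in\mathcal P$ and all $i\le m$.

**Theorem D (realization).** *Let $m\ge1$.*

1. *The perverse t-structure on $D(X)$ is $m$-faithful if and only if $H_i(\widetilde X_N;k)=0$ for all flats $N$ and all $0<i\le m$. Here $\widetilde X_N$ is the universal cover. In particular, for $k=\mathbb Z$, the realization functor $D^b(\operatorname{Perv}X)\to D^b(X)$ is an equivalence if and only if every stratum is a $K(\pi,1)$.*
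2. *Over a field, $D_c(X)$ is $m$-faithful if and only if every $D_c(X_N)$ is.*
3. *For central simplicial or supersolvable arrangements, $D(X)\simeq D(R)$. For every finite Coxeter group, the equivariant derived category is $D(R\rtimes W)$. For central supersolvable arrangements over any field, $D_c(X)$ is the bounded derived category of finite-dimensional $R$-modules.*

Beilinson proved that realization is an equivalence when the stratification may be refined [Be]. For fixed stratifications, Guminov gives a sufficient condition in terms of the strata [Gu], and Cipriani and Woolf study faithful perverse hearts [CW]. Lunts and Schnürer treat the standard t-structure, including the case of one stratum [LS]. Theorem D gives conditions for arrangements that are both necessary and sufficient, degree by degree.

Sections 2 and 3 recall known results, with proofs of the forms we need. The new argument begins in §4.

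## 2. Preliminaries

Limits, colimits and Kan extensions are taken in the ∞-categorical sense. The homotopy type of a poset $P$ is written $|P|$.

The star $\operatorname{st}A=\bigcup_{A'\ge A}A'$ is open and convex. The Tits product $BA$ is the face entered on moving slightly from $B$ towards $A$. Its sign on a hyperplane $H$ is that of $B$, unless $B\subseteq H$, in which case it is that of $A$. Hence $B\le BA$ and $\langle BA\rangle=s(A,B)$.

We use two standard facts about real arrangements.

**(F1)** Let $S$ be a union of faces such that $S\cap\operatorname{st}A$ is convex for every face $A\subseteq S$. Then the map from $S$ to its poset of faces is a weak equivalence [Mc]. In particular, the faces in a nonempty convex union of faces form a contractible poset.

**(F2)** Taking sections over stars identifies the complexes whose cohomology is locally constant on faces with $\operatorname{Fun}(\mathcal C,D(k))$. The value at $A$ is the stalk on $A$. See [Lu, §A.9] and [PT].

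Identify $X$ with $V\times V$ by $x+iy\mapsto(x+y,x)$. Then $H_{\mathbb C}$ becomes $H\times H$, so the cell $A\times B$ lies in $X_{s(A,B)}$. Let $P_N\subseteq\mathcal C\times\mathcal C$ and $Q_N\subseteq Q$ be the subposets of pairs with support $N$.

Let $\mathrm{Sal}_N$ consist of the pairs $(B,C)$ with $B\le C$ and $C\in\operatorname{ch}(N)$. Order it by
$$(B,C)\le(B',C')\iff B\le B'\text{ and }B'C=C'.$$
It is opposite to the face poset of the Salvetti complex of $\mathcal H^N$ [Sa1]. The vertices of that complex are the pairs $(C,C)$.

**Lemma 2.1.** *The formula $(A,B)\mapsto(B,BA)$ gives weak equivalences*
$$X_N\to P_N\to\mathrm{Sal}_N\leftarrow Q_N,$$
*compatible with symmetries of $\mathcal H$.*

*Proof.* The first map is a weak equivalence by (F1).

Suppose that $(A,B)$ and $(A',B')$ have support $N$, that $B\le B'$, and that $A,A'$ are comparable. Then $B'BA=B'A$ and $B'A'$ are comparable faces spanning $N$, so they are equal. Hence both maps to $\mathrm{Sal}_N$ preserve order.

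In either source, the preimage of the lower set of $(B',C')$ consists of the pairs $(A,B)$ with $B\le B'$ and $B'A=C'$. The map $(A,B)\mapsto(A,B')$ is a deformation retraction onto the poset $\{A:B'A=C'\}$ or its opposite. These are the faces inside one face of $\mathcal H_{\langle B'\rangle}$, so this poset is contractible. Quillen's Theorem A applies. ∎

## 3. Matrix diagrams

The equivalence below and its compatibility with perverse sheaves are due to [KS2] and [DHST]. We include a proof because we also need control of supports and symmetries.

**Proposition 3.1.** *There is an equivalence $\Phi:D(X)\to\operatorname{Fun}(\mathcal K,D(k))$, compatible with symmetries. For every open set $U$ of flats:*

- *$F|_{X_U}=0$ if and only if $\Phi F$ vanishes on $Q_U$;*
- *$F|_{X_U}\in{}^pD^{\le0}$ if and only if $\Phi F$ takes values in $D^{\le0}(k)$ on $Q_U$;*
- *$F|_{X_U}$ has perfect stalks if and only if $\Phi F$ takes perfect values on $Q_U$.*

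For a stable ∞-category $\mathcal D$, define
$$\mathbb D:\operatorname{Fun}(\mathcal C,\mathcal D)\to\operatorname{Fun}(\mathcal C^{\rm op},\mathcal D),\qquad \mathbb DT(A)=\operatorname*{colim}_{A'\ge A}T(A').$$
This is a form of cellular Verdier duality.

**Lemma 3.2.**

(a) *$\mathbb D$ is an equivalence.*

(b) *Let $\mathcal H'\subseteq\mathcal H$. Then $T$ inverts all arrows between faces lying in a common $\mathcal H'$-face if and only if $\mathbb DT$ does.*

(c) *Let $P\subseteq\mathcal C$ be an upper set, and let $\mathcal D'\subseteq\mathcal D$ be closed under finite colimits and extensions. Then $\mathbb DT(A)\in\mathcal D'$ for all $A\in P$ if and only if $T(A)[\operatorname{codim}A]\in\mathcal D'$ for all $A\in P$.*

*Proof.* For $t\in\mathcal D$ and a locally closed union of faces $S$, let $t_S$ be the constant diagram on the faces in $S$, extended by zero. We first show that, for an $\mathcal H'$-face $K$,
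$$\mathbb D(t_{\overline K})\simeq t_K[\operatorname{codim}K].\tag{2}$$
By (F1), the value of the left side at $A$ is $t$ tensored with the pair $(\operatorname{st}A,\operatorname{st}A\setminus\overline K)$. It vanishes if $A\not\subseteq\overline K$.

Otherwise, choose $a\in A$ and let $K_a$ be the tangent cone of $\overline K$ with apex $a$. It agrees with $\overline K$ on $\operatorname{st}A$. Scaling about $a$ shows that the pair includes into $(V,V\setminus K_a)$ by a weak equivalence. If $A\subseteq K$, then $K_a=\langle K\rangle$, independently of $A$. If $A\not\subseteq K$, then $V\setminus K_a$ is star-shaped about $2a-q$ for any $q\in K$. This proves (2).

For a diagram $E$ on $\mathcal C^{\rm op}$, put
$$\Lambda_CE=\operatorname{cofib}\Bigl(\operatorname*{colim}_{A>C}E(A)\to E(C)\Bigr).$$
The functor $\Lambda_C$ is left adjoint to $t\mapsto t_C$. Each nonempty interval $\{A:C<A\le A'\}$ is contractible, so interchanging colimits gives
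$$\Lambda_C\mathbb DT=\operatorname{cofib}\Bigl(\operatorname*{colim}_{A'>C}T(A')\to\operatorname*{colim}_{A'\ge C}T(A')\Bigr).$$
This vanishes if $T(C)=0$. Therefore $\Lambda_C\mathbb D$ inverts the unit $T\to T(C)_{\overline C}$, and (2) gives
$$\Lambda_C\mathbb DT\simeq T(C)[\operatorname{codim}C].\tag{3}$$
Part (c) follows from (3) by descending induction on $C$.

Now consider $\operatorname{Map}(T,t_{\overline C})\to\operatorname{Map}(\mathbb DT,\mathbb Dt_{\overline C})$. Both sides are unchanged if $T$ is replaced by $T(C)_{\overline C}$. For that diagram the map is an equivalence by (2). The $t_{\overline C}$ generate $\operatorname{Fun}(\mathcal C,\mathcal D)$ as a stable category, so $\mathbb D$ is fully faithful.

By (F1), the diagrams with the property in (b), on either poset, are the finite iterated extensions of diagrams $t_K$ for $\mathcal H'$-faces $K$. On $\mathcal C$, the $t_{\overline K}$ generate the same stable subcategory. By (2) and full faithfulness, $\mathbb D$ identifies the two subcategories. The case $\mathcal H'=\mathcal H$ gives (a), and then (b) follows. ∎

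*Proof of Proposition 3.1.* By (F2), $D(X)$ consists of the diagrams on $\mathcal C\times\mathcal C$ that invert support-preserving arrows. Let $\Phi$ be $\mathbb D[-n]$ applied in the first variable.

In both $\mathcal C\times\mathcal C$ and $Q$, a support-preserving arrow $(A,B)\to(A',B')$ factors through $(A,B')$, which has the same support. So we may treat the two variables separately.

For fixed $B$, the conditions in the first variable correspond by Lemma 3.2(b), with $\mathcal H'=\mathcal H_{\langle B\rangle}$. For fixed $B\le B'$, the set $\{A:s(A,B)=s(A,B')\}$ is an upper set. Apply Lemma 3.2(c), with $\mathcal D'=0$, to the cofibre of $F(-,B)\to F(-,B')$. This matches the conditions in the second variable. Hence $\Phi$ is the required equivalence.

The assertions on vanishing and perfectness follow from Lemma 3.2(c) with $P=\{A:s(A,B)\in U\}$.

For the remaining assertion take $P=\{A:B\subseteq\langle A\rangle\in U\}$. The lemma says that $\Phi F(A,B)\in D^{\le0}$ throughout $P$ exactly when $F(A,B)\in D^{\le-\dim s(A,B)}$ throughout $P$. As $B$ varies, every support in $U$ occurs. Since $P_N$ and $Q_N$ are connected, the values of $F$ and $\Phi F$ depend up to isomorphism only on the support. The assertion follows.

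All these functors are built from restrictions and Kan extensions along equivariant maps, so they are compatible with symmetries. ∎

## 4. Proof of Theorem A

We factor morphisms into a part that raises support and a part that lowers it, as in a Reedy category.

Let $Q^\uparrow\subseteq Q$ have the same objects as $Q$, and only the arrows $x\to y$ with $s(x)\subseteq s(y)$. It contains $\Sigma$. Put $\mathcal K^\uparrow=Q^\uparrow[\Sigma^{-1}]$ and consider the inclusions
$$Q_N\xrightarrow{\ v\ }Q^\uparrow\xrightarrow{\ u\ }Q .$$
The key point is that the left Kan extension $u_!$ and the right Kan extension $v_*$ preserve the property of inverting $\Sigma$.

Let $x=(A,B)$ have support $L$, and let $c$ be a face of $\mathcal H_L$. Define
$$J^-_c(x)=\{(A',B):A'\ge A,\ A'\subseteq c\},\qquad J^+_c(x)=\{(A,B'):B'\ge B,\ B'\subseteq c\}.$$
Both are subposets of $Q_{\langle c\rangle}$. Since $A,B\subseteq L\subseteq\overline c$, the convex sets $c\cap\operatorname{st}A$ and $c\cap\operatorname{st}B$ are nonempty. Hence both posets are contractible by (F1).

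Choose $x_c\in J_c^-(x)$ and $x^c\in J_c^+(x)$. There are arrows $x_c\to x\to x^c$ in $Q$.

**Lemma 4.1.** *Let $T$ be a functor from $Q^\uparrow$ to a cocomplete ∞-category, and suppose that $T$ inverts $\Sigma$. Then the natural map*
$$\coprod_{c\text{ a face of }\mathcal H_{s(y)}}T(y_c)\longrightarrow u_!T(y)$$
*is an equivalence for each $y$, and $u_!T$ inverts $\Sigma$.*

*Proof.* Write $y=(A,B)$. The object $u_!T(y)$ is the colimit of $T$ over
$$u/y=\{(A',B'):A'\ge A,\ B'\le B\},$$
with the order induced from $Q^\uparrow$. Let $J$ be the full subposet where $B'=B$.

An arrow of $Q$ between objects of $J$ cannot increase support. So it belongs to $Q^\uparrow$ exactly when it preserves support. This happens exactly when the two first coordinates lie in the same face of $\mathcal H_{s(y)}$. Therefore
$$J=\coprod_cJ_c^-(y).$$

For $z=(A',B')\in u/y$, put $r(z)=(A',B)$. The arrow $z\to r(z)$ lies in $Q^\uparrow$. Suppose that $z\to w=(A'',B)$ is an arrow of $Q^\uparrow$ with $w\in J$. Then $A''\le A'$ and $A'\subseteq s(z)\subseteq s(w)$. Also $B\subseteq s(w)$. Hence $r(z)\to w$ lies in $Q^\uparrow$.

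Thus $r$ is left adjoint to the inclusion of $J$, and so $J$ is cofinal. Each $J_c^-(y)$ is contractible and $T$ inverts its arrows. This proves the formula.

Now let $y\to y'=(A_1,B_1)$ lie in $\Sigma$, and write $y_c=(A',B)$. Then $(A',B_1)\in J_c^-(y')$, and the arrow $y_c\to(A',B_1)$ lies in $\Sigma$. So $u_!T(y)\to u_!T(y')$ carries the summand indexed by $c$ to the summand indexed by $c$ by an equivalence. ∎

**Lemma 4.2.** *Let $T$ be a functor from $Q_N$ to a complete ∞-category that inverts all arrows. Then the natural map*
$$v_*T(x)\longrightarrow\prod_{c\in\operatorname{ch}(N/s(x))}T(x^c)$$
*is an equivalence for each $x$, and $v_*T$ inverts $\Sigma$.*

*Proof.* Write $x=(A,B)$. If $s(x)\not\subseteq N$, then $x/v$ is empty and both sides are terminal. Otherwise
$$x/v=\{(A',B')\in Q_N:A'\le A,\ B'\ge B\}.$$
Its subposet where $A'=A$ is $\coprod_{c\in\operatorname{ch}(N/s(x))}J_c^+(x)$.

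For $(A',B')\in x/v$, the pair $(A,B')$ again has support $N$, since $A'\le A$ and $A\subseteq N$. The map $(A',B')\mapsto(A,B')$ is right adjoint to the inclusion of this subposet. So the limit may be computed on the subposet, which proves the formula.

Let $x\to x'=(A_1,B_1)$ lie in $\Sigma$, and write $(x')^c=(A_1,B')$. Then $(A,B')\in J_c^+(x)$, and $(A,B')\to(x')^c$ is an arrow of $Q_N$. So $v_*T(x)\to v_*T(x')$ is a product of equivalences. ∎

*Proof of Theorem A.* Put $h_x=\operatorname{Map}_{\mathcal K}(x,-)$ and $h_x^\uparrow=\operatorname{Map}_{\mathcal K^\uparrow}(x,-)$. For any space-valued functor $E$ on $Q$ that inverts $\Sigma$,
$$\operatorname{Map}(u_!h_x^\uparrow,E)\simeq\operatorname{Map}(h^\uparrow_x,u^*E)\simeq E(x).$$
By Lemma 4.1, $u_!h_x^\uparrow$ itself inverts $\Sigma$. Yoneda's lemma gives $u_!h_x^\uparrow\simeq h_x$. That is,
$$\operatorname{Map}_{\mathcal K}(x,y)\simeq\coprod_N\ \coprod_{d\in\operatorname{ch}(N/s(y))}\operatorname{Map}_{\mathcal K^\uparrow}(x,y_d).\tag{4}$$

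Next apply Lemma 4.2 with values in the opposite of the category of spaces. It describes left Kan extension of presheaves along $v$. The same Yoneda argument gives, for $z\in Q_N$,
$$\operatorname{Map}_{\mathcal K^\uparrow}(x,z)\simeq\coprod_{c\in\operatorname{ch}(N/s(x))}\operatorname{Map}_{|Q_N|}(x^c,z).$$
Together, these show that composition $x\to x^c\rightsquigarrow y_d\to y$ induces an equivalence
$$\coprod_{N,c,d}\operatorname{Map}_{|Q_N|}(x^c,y_d)\xrightarrow{\ \sim\ }\operatorname{Map}_{\mathcal K}(x,y).\tag{5}$$
By Lemma 2.1 and the connectedness of $X_N$, each of these path spaces is equivalent to $\Omega X_N$.

It remains to prove the rule for types. Let $\mathcal T$ be the category whose objects are flats and whose morphisms $L\to L'$ are the flats containing $L\vee L'$. Composition is join, and the identity of $L$ is $L$.

Send $x\in Q$ to $s(x)$, and an arrow $x\to y$ to $s(x)\vee s(y)$. This is a functor, because $x\to y\to z$ implies $s(y)\subseteq s(x)\vee s(z)$. It sends $\Sigma$ to identities, so it factors through $\mathcal K$. It sends the summand indexed by $N$ in (5) to $N$, which proves the rule. ∎

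## 5. Proof of Theorem B

### 5.1. The recollement

Let $\mathcal A=C_*(\mathcal K;k)$, so that $\operatorname{Fun}(\mathcal K,D(k))\simeq D(\mathcal A)$. Let $U$ be the complement of $Z$. Proposition 3.1 identifies $D(X_Z)$ with the $\mathcal A$-modules that vanish on $Q_U$. We claim that inflation identifies $D(\mathcal A_Z)$ with the same subcategory.

Let $h_x^U\subseteq h_x$ consist of the morphisms with type in $U$. Let $T\subseteq h_x^\uparrow$ agree with $h_x^\uparrow$ on $Q_U$ and be empty elsewhere. By Lemma 4.1 and (4), $h_x^U\simeq u_!T$.

The set $Q_U$ is an upper set in $Q^\uparrow$, so $T$ is the left Kan extension of its restriction to $Q_U$. By adjunction,
$$\operatorname{RHom}_{\mathcal A}(C_*h_x^U,E)=0$$
whenever $E$ vanishes on $Q_U$.

The quotient $C_*h_x/C_*h_x^U$ is the inflation of $\mathcal A_Z(x,-)$, interpreted as zero if $x\in Q_U$. Hence, for such $E$, the map
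$$\operatorname{RHom}_{\mathcal A}(\mathcal A_Z(x,-),E)\to E(x)$$
is an equivalence. This is the counit of the adjunction between inflation and coinduction. So $E$ lies in the image of inflation. Inflated modules vanish on $Q_U$, and inflation is conservative. The triangle identity now shows that the unit is also an equivalence. This proves the claim. The same applies to $Z'$.

Both restriction functors
$$D(X_Z)\to D(X_Y),\qquad D(\mathcal A_Z)\to D(\mathcal A_Y)$$
have fully faithful left adjoints, namely extension by zero and induction from a full subcategory. Each is therefore the Verdier quotient by its kernel. The kernels are $D(X_{Z'})$ and $D(\mathcal A_{Z'})$, which we have identified. So the quotients are compatibly equivalent.

The other four recollement functors correspond by uniqueness of adjoints. Proposition 3.1 shows that the equivalences match the subcategories $D^{\le0}$, so they are t-exact. It also shows that they preserve finiteness. This proves part 1.

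### 5.2. The central case

For a face $C$, consider the arrows
$$\delta_C:(C,o)\to\mathbf o,\qquad \gamma_C:\mathbf o\to(o,C).$$
Their composite $w_C=\gamma_C\delta_C$ lies in $\Sigma$. Hence $(o,C)$ is a retract of $\mathbf o$, with associated idempotent
$$\varepsilon_C=\delta_Cw_C^{-1}\gamma_C\in\pi_0M.$$
Every $x=(A,B)$ has an arrow $\alpha_x:x\to(o,BA)$ in $\Sigma$. Thus every object is a retract of $\mathbf o$, and $D(\mathcal A_Z)\simeq D(\mathcal R_Z)$.

**Proposition 5.1.** *The assignment $e_C\mapsto\varepsilon_C$ defines an isomorphism $\eta:R\to k[\pi_0M]$.*

*Proof.* For a ring $S$, let $\operatorname{Kar}(S)$ be the category whose objects are the idempotents of $S$, with $\operatorname{Hom}(e,f)=fSe$.

*Step 1: a homomorphism in the other direction.* Some segment meets $B,BA,A$ in this order. So (R2) and (R3) give
$$e_Be_A=e_{BA}e_A.\tag{6}$$
Define $\theta:Q\to\operatorname{Kar}(R)$ on objects by $\theta(A,B)=e_{BA}$. Send an arrow $(A,B)\to(A',B')$ to
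$$e_{B'A'}e_{BA}=e_{B'}e_{BA}.$$
This equality follows from (6), because $B'A'BA=B'A=B'BA$. The second expression and (R3) show that $\theta$ is a functor.

If $C$ and $C'$ oppose each other, then $e_{C'}e_C:e_C\to e_{C'}$ is invertible. Indeed, $e_Ce_{C'}e_C$ and $e_{C'}e_Ce_{C'}$ are units in their corner rings. For any $C,C'$ with the same span, take a generic segment between them in that span. By (R2), $e_{C'}e_C$ is a composite of such isomorphisms.

So $\theta$ inverts $\Sigma$ and factors through the homotopy category $h\mathcal K$. It induces a homomorphism $\theta:k[\pi_0M]\to R$ with $\theta(\varepsilon_C)=e_C$.

*Step 2: the $\varepsilon_C$ satisfy the relations.* Relation (R1) is clear. If $A\le B$, then $\delta_B$ factors through $\delta_A$ and $\gamma_B$ factors through $\gamma_A$. This gives (R3).

If $\langle A\rangle=\langle B\rangle$, then $\gamma_B\delta_A\in\Sigma$. So $\varepsilon_B\varepsilon_A:\varepsilon_A\to\varepsilon_B$ is invertible, which gives the required inverses.

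For (R2), fix $x=(A,B)$. The objects $(A',B)$ with $BA'=BA$ form a connected subposet of $Q_{s(x)}$, by (F1). They all map to $(o,B)$, and they include $(BA,B)$. Moreover $(BA,o)\to(BA,B)$ lies in $\Sigma$. Hence there is an isomorphism $t_x:x\to(BA,o)$ in $h\mathcal K$ such that
$$\bigl(x\to(o,B)\bigr)=\gamma_B\,\delta_{BA}\,t_x.\tag{7}$$
Precomposing with $(A,o)\to x$ shows that $\varepsilon_B\delta_A$ factors through $\varepsilon_B\delta_{BA}=\delta_{BA}$. Therefore
$$\varepsilon_B\varepsilon_A=\varepsilon_{BA}\varepsilon_B\varepsilon_A=\varepsilon_{BA}\varepsilon_A.\tag{8}$$

Let $C_0,\dots,C_m$ be all the faces met by a segment, in order. Consecutive faces are comparable. We claim that
$$\varepsilon_{C_j}\varepsilon_{C_{j-1}}\varepsilon_{C_0}=\varepsilon_{C_j}\varepsilon_{C_0}.$$
If $C_{j-1}<C_j$, this is (R3). Otherwise $C_{j-1}=C_jC_0$, and it follows from (R3) and (8). By induction,
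$$\varepsilon_{C_m}\varepsilon_{C_0}=\varepsilon_{C_m}\varepsilon_{C_{m-1}}\cdots\varepsilon_{C_0}.$$
Applying this to a segment and to its two pieces gives (R2). Thus $\eta$ is well defined, and $\theta\eta=\mathrm{id}$.

*Step 3: $\eta$ is surjective.* For $x=(A,B)$, put
$$C=BA,\qquad i_x=\delta_Ct_x,\qquad p_x=\alpha_x^{-1}\gamma_C.$$
By (7), $\alpha_x=w_Ct_x$. Hence $p_xi_x=\mathrm{id}_x$ and $i_xp_x=\varepsilon_C$.

Let $f:x\to y=(A',B')$ be an arrow of $Q$, and put $C'=B'A'$. The arrow $\alpha_yf$ factors through $(o,B)$, so (7) gives $\alpha_yf=\gamma_{C'}i_x$. Thus $f=p_yi_x$ and
$$i_yfp_x=\varepsilon_{C'}\varepsilon_C=\eta(e_{C'}e_C).$$
If $f\in\Sigma$, then $i_xf^{-1}p_y$ is the inverse of this morphism in $\operatorname{Kar}(k[\pi_0M])$. It is therefore the image under $\eta$ of the inverse of $e_{C'}e_C$.

Every element of $\pi_0M$ is a composite of arrows of $Q$ and inverses of arrows in $\Sigma$. Inserting $p_xi_x$ at each object writes it as a product of elements in the image of $\eta$. ∎

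The elements of $\pi_0M$ with type outside $Z$ span an ideal. It contains every $\varepsilon_C$ with $\langle C\rangle\notin Z$, since $\varepsilon_C$ has type $\langle C\rangle$. Conversely, by (5), an element of type $N$ factors through $\gamma_C=\gamma_C\varepsilon_C$ for some $C\in\operatorname{ch}(N)$. So this ideal is $I_Z$, and $H_0(\mathcal R_Z)=R/I_Z$. This proves part 2.

All the constructions, including the Dwyer–Kan localization, are functorial for symmetries, and $G$ fixes $\mathbf o$. Taking homotopy fixed points gives equivariant sheaves on one side and modules over skew products on the other. This proves part 3. ∎

## 6. Proof of Theorem C

Define a functor $\mathrm{Sal}_N\to\operatorname{Kar}(R)$ by sending $(B,C)$ to $e_C$, and the relation $(B,C)\le(B',C')$ to $e_{C'}e_C=e_{B'}e_C$. By Step 1 above, it inverts all arrows. It therefore induces a functor
$$\iota:\Pi_N\to\operatorname{Kar}(R).$$
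If $C$ and $C'$ oppose each other across $B$, the Salvetti edge from $C$ to $C'$ is the path $(C,C)\ge(B,C)\le(C',C')$. Its image is $e_{C'}e_C$. These edges generate $\Pi_N$, so for $N=V$ we obtain the first map in (1). The restriction of $\theta$ to $Q_N$ is the composite of this functor with the equivalence of Lemma 2.1.

**Part 1.** Take $x=y=\mathbf o$ in (5). Each element of $\pi_0M$ is uniquely of the form $\delta_{C'}g\gamma_C$, where $C,C'\in\operatorname{ch}(N)$ for some $N$, and $g$ is a homotopy class of paths from $(o,C)$ to $(C',o)$ in $|Q_N|$.

The images of these endpoints in $\mathrm{Sal}_N$ are $(C,C)$ and $(o,C')$. The arrow $(o,C')\le(C',C')$ is sent to the identity of $e_{C'}$. Hence $\theta=\eta^{-1}$ carries the basis $\pi_0M$ to the family indexed by the morphisms of the $\Pi_N$. The assertion about $I_Z$ was proved at the end of §5.

**Part 2.** Put $\overline R=R/I_Z$. Then
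$$e_C(\overline R\rtimes G)e_C=\bigoplus_{g\in G}\bigl(e_C\overline R\,e_{gC}\bigr)\,g.$$
The module $e_C\overline R\,e_{gC}$ has as a basis the morphisms $(o,gC)\to(o,C)$ of $h\mathcal K$ whose type lies in $Z$. Any such type contains both $N$ and $gN$. Since $N$ is maximal in $Z$, the module vanishes unless $gN=N$. If $gN=N$, then (5) shows that it has basis $\iota(\Pi_N(gC,C))$.

The corner ring therefore has a basis indexed by pairs $(p,g)$, with $g\in G_N$ and $p\in\Pi_N(gC,C)$. These multiply by
$$(p,g)(p',g')=(p\circ g(p'),\,gg').$$
This is the orbifold fundamental group of $X_N/G_N$.

For $Y=G\cdot N$, all objects of $H_0(\mathcal A_Y)\rtimes G$ are isomorphic to $(o,C)$. By Theorem B, restriction to $X_Y$ is therefore $E\mapsto e_CE$. In particular, ${}^pj_!$ and ${}^pj_*$ are induction and coinduction from this group algebra, and $j_{!*}$ is the image of the natural map between them.

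**Part 3.** The first map in (1) is the case $G=1$, $N=V$ of part 2.

For the second, take $G=W$, $N=V$, and let $C$ be the fundamental chamber. The Artin generator for a simple reflection $\sigma$ is $(p,\sigma)$, where $p$ is the Salvetti edge from $\sigma C$ to $C$ [Sa2]. Its image is $e_Ce_{\sigma C}\sigma=e_C\sigma e_C$. This is the formula defining the second map.

The third case is elementary. The map sends $e_C$ to the corresponding generator $f_C$ of $R(\mathcal H^N)$ if $C\subseteq N$, and to zero otherwise. Every defining relation and every inverted element of $R(\mathcal H^N)$ also occurs in $R$. Hence $f_C\mapsto e_C$ defines a homomorphism to $R/I_{\{L\subseteq N\}}$. The two maps are inverse on generators, so they are inverse. ∎

## 7. Proof of Theorem D

We use the effaceability criterion [BBD, 3.1.16–3.1.17]. For a t-structure with heart $\mathcal P$, the following are equivalent:

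- it is $m$-faithful;
- every $\alpha:E\to E'[i]$, with $E,E'\in\mathcal P$ and $1\le i\le m$, is killed by a monomorphism $E'\to E''$ in $\mathcal P$;
- every such $\alpha$ is killed by an epimorphism $E''\to E$ in $\mathcal P$.

Realization is an equivalence onto the bounded objects exactly when these conditions hold for all $m$.

### 7.1. Reduction to the strata

Give the categories
$$\mathcal E=\operatorname{Fun}(\mathcal K,D(k)),\qquad \mathcal E^\uparrow=\operatorname{Fun}(\mathcal K^\uparrow,D(k)),\qquad \mathcal E_N=\operatorname{Fun}(|Q_N|,D(k))$$
their pointwise t-structures. Then $\mathcal E\simeq D(X)$ and $\mathcal E_N\simeq D(X_N)$.

By Lemmas 4.1 and 4.2, the functors $u_!$ and $v_*$ between these categories are given pointwise by finite direct sums. So they are t-exact and preserve finite-dimensionality. The following argument therefore applies both to all objects and, over a field, to finite-dimensional objects.

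Suppose that every $\mathcal E_N$ is $m$-faithful. Let $\alpha:T\to T'[i]$ be a morphism with $T,T'$ in the heart of $\mathcal E^\uparrow$ and $1\le i\le m$. For each $N$, choose a monomorphism $T'|_{Q_N}\to S_N$ that kills $\alpha|_{Q_N}$. The adjoint map
$$T'\to\prod_Nv_*S_N$$
is pointwise injective and kills $\alpha$. So $\mathcal E^\uparrow$ is $m$-faithful.

Now let $\alpha:E\to E'[i]$ be such a morphism in $\mathcal E$. Choose an epimorphism $T\to u^*E$ that kills $u^*\alpha$. The adjoint map $u_!T\to E$ is pointwise surjective and kills $\alpha$. So $\mathcal E$ is $m$-faithful.

Conversely, suppose that $\mathcal E$ is $m$-faithful. Support is monotone on $Q^\uparrow$, so extension by zero defines a t-exact functor $\mathcal E_N\to\mathcal E^\uparrow$. Let $\Delta_N:\mathcal E_N\to\mathcal E$ be its composite with $u_!$. By Lemma 4.1, restriction to $Q_N$ is a t-exact left inverse of $\Delta_N$. To efface a morphism $\alpha$ of $\mathcal E_N$, efface $\Delta_N\alpha$ and restrict to $Q_N$.

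Thus $\mathcal E$ is $m$-faithful if and only if every $\mathcal E_N$ is. This proves part 2.

For part 1, the heart of $\mathcal E_N$ is the category of all $k[\pi]$-modules, where $\pi=\pi_1X_N$. Since $k[\pi]$ is a projective generator, $m$-faithfulness is equivalent to
$$\operatorname{Hom}(k[\pi],E[i])=H^i(\widetilde X_N;E)=0$$
for all modules $E$ and all $1\le i\le m$. The underlying $k$-module of $E$ is arbitrary. By universal coefficients, the condition is equivalent to $H_i(\widetilde X_N;k)=0$ for $1\le i\le m$. For $k=\mathbb Z$, the last assertion of part 1 follows from the Hurewicz theorem.

### 7.2. Simplicial and supersolvable arrangements

Restrictions of simplicial arrangements are simplicial, so all their strata are aspherical by Deligne's theorem [De]. Finite Coxeter arrangements are simplicial.

Restrictions of supersolvable arrangements are supersolvable [St]. Their complements are aspherical, and their fundamental groups are iterated semidirect products of finitely generated free groups [FR, Te].

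In both cases, Theorem A shows that $\mathcal R\to H_0(\mathcal R)=R$ is a quasi-isomorphism. Theorem B then gives the first two assertions of part 3.

For the last assertion, let $k$ be a field and let $\Gamma$ be such an iterated semidirect product. By part 2, it suffices to efface classes in $\operatorname{Ext}^i_{k[\Gamma]}(E_1,E_2)$, for $i>0$, within finite-dimensional modules. It is enough to treat $H^i(\Gamma,E)$ with $E=E_1^*\otimes E_2$. Indeed, one can tensor an effacing embedding of $E$ with $E_1$ and push out along the evaluation map $E_1\otimes E\to E_2$.

We use the standard induction for fibrations by curves; compare [Be]. Write $\Gamma=\Gamma_0\rtimes\Gamma_1$ with $\Gamma_0$ finitely generated and free. Embed $E$ as the constant functions in
$$J=\operatorname{Hom}_k(k[\Gamma/\Gamma_1],E).$$
As a $\Gamma_0$-module, $J$ is coinduced from the trivial group. So there is an exact sequence
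$$0\to E^{\Gamma_0}\to E\to(J/E)^{\Gamma_0}\to H^1(\Gamma_0,E)\to0.$$
Let $E'\subseteq J$ be the preimage of $(J/E)^{\Gamma_0}$. It is a finite-dimensional $\Gamma$-module, and $H^1(\Gamma_0,E)\to H^1(\Gamma_0,E')$ is zero.

The Hochschild–Serre spectral sequence has only two rows. It follows that the image in $H^i(\Gamma,E')$ of any class in $H^i(\Gamma,E)$ is inflated from some $\beta\in H^i(\Gamma_1,(E')^{\Gamma_0})$. By induction, a finite-dimensional embedding $(E')^{\Gamma_0}\to E''$ kills $\beta$. The embedding of $E$ into the pushout $E'\oplus_{(E')^{\Gamma_0}}E''$ then kills the original class. ∎

### 7.3. Two examples

For the origin in $\mathbb R$, Theorem A gives
$$M\simeq\{1\}\sqcup\bigl(\{\pm\}\times\mathbb Z\times\{\pm\}\bigr).$$
Thus $R$, as a $k$-module, is the sum of $k$ and four copies of $k[t^{\pm1}]$, and $D(X)\simeq D(R)$.

For four linear planes in general position in $\mathbb R^3$, the open stratum is homotopy equivalent to the product of a circle with the 2-skeleton of a 3-torus [Ha]. Its universal cover has nonzero $H_2$. So $H_1(\mathcal R)\ne0$, and the perverse t-structure on $D(X)$ is not 2-faithful. The dg algebra in Theorem B therefore cannot in general be replaced by $R$.
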